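\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\chars}{char}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rec}{rec}
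\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\std}{Std}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Monodromy at Eisenstein points of Hecke families:\\
a proof by sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mundy's theorem on monodromy in $p$-adic Hecke
families through an Eisenstein point of a classical group. The proof computes
the sum of the squared Frobenius weights in two ways. It uses no type theory,
and it also applies at places above $2$.
\end{abstract}
\tableofcontents

\section*{Introduction}

\subsubsection*{The motivating problem}

When a generically irreducible family of Galois representations becomes
reducible at a point, Ribet's method \cite{Rib} produces extensions between
the constituents there. To place these extensions in a Selmer group, one must
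bound their ramification at each bad place $v\nmid p$. The danger is that the
general member of the family has more monodromy at $v$ than the semisimple
representation at the reducible point.

Mundy \cite[Theorem 10.1]{Mun} showed that for classical groups, one
eigenvalue of one Hecke operator at $v$ is enough to rule this out. The purpose
of this paper is to give a simpler proof of that theorem.

\subsubsection*{Past work}

The problem arises in the work of Skinner--Urban \cite{SU} and
Bella\"iche--Chenevier \cite{BC} on unitary groups. At split places it is
treated in \cite{BC} with the types of Schneider--Zink \cite{SZ}. Saha
\cite{Sah} proved that monodromy does not drop at a pure specialization of a
family, but an Eisenstein point is usually not pure.

The proof in \cite{Mun} has four main parts. It builds the Hecke operator from
the covers of Miyauchi--Stevens \cite{MS}, which requires $v\nmid2$. It
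describes Jacquet modules in terms of $L$-parameters, starting from theorems of
M\oe glin and M\oe glin--Renard. It constructs a family of Weil--Deligne
representations after a blow-up and several finite covers. Finally, it follows
the Jordan blocks of that family through a nine-step combinatorial argument.
None of these four parts is needed below.

We do keep Mundy's central idea, which is to choose the larger of the two
Eisenstein eigenvalues and play it against an upper bound at the tempered
points. The standard material in Section \ref{secgalois} and Lemma
\ref{leminterp} also follows \cite{Mun} and Chenevier \cite{Che}. Lemma
\ref{lemranks} is a form of the semicontinuity in \cite[Proposition
7.8.19]{BC}, for which we give a direct proof.

\subsubsection*{Discussion of the main result}

Let $G$ be a unitary or quasisplit classical group over a totally real field
$F$, with a Levi subgroup $M=GL_{1/E}\times H$. A Hecke family for $G$
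interpolates, over an affinoid $\X$, the traces of a Hecke algebra $\T$ on
pieces $V_x$ of automorphic representations $\pi_x$, where $x$ runs through a
dense set $\Sigma$. Precise definitions are in Section \ref{secfamilies}.
Suppose that $\X$ is irreducible and contains an Eisenstein point $x_0$ induced
from $\chi\boxtimes\sigma$. Let $v\nmid p$ be a finite place of $F$ with a
single place $w$ of $E$ above it. Write $W(\cdot)$ for the Weil--Deligne
representation given by a local $L$-parameter. The following is a summary of
Theorem \ref{thmmain}.

\begin{theorem*}
There are a Hecke operator $\phi_v$ at $v$ and an eigenvalue $\lambda$ of
$\phi_v$ on $\Ind(\chi_w\boxtimes\sigma_v)$, both independent of the family,
with the following property. If $\phi_v$ belongs to $\T$ and has $\lambda$ as
an eigenvalue on $V_{x_0}$, then for all $x\in\Sigma$ outside a proper Zariski
closed subset,
\[W(\pi_{x,v})\qquad\text{and}\qquad W(\sigma_v)\oplus\chi_w\oplus\chi_w^*\]
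have isomorphic restrictions to inertia, and conjugate monodromy operators on
each inertial isotypic component.
\end{theorem*}

\subsubsection*{Ideas of the proof}

Our operator is a multiple of a single double coset. Its nonzero eigenvalues
are exponents of Jacquet modules, and the one we select at $x_0$ is a number
$\beta$ with $|\beta|\geq1$.

By Harish-Chandra's finiteness theorem, we may assume that all the $\pi_{x,v}$
are induced from unramified twists of one discrete series. Let $z_1,\dotsc,z_s$
be the twisting parameters. The monodromy operator $N$ does not depend on them.
Every exponent has the form $c$ or $cz_i^{\pm1}$, where $c$ is a constant. We
never need to know $c$: the bound $|c|\leq1$ from Casselman's criterion is
enough.

This description of the Frobenius and Hecke eigenvalues is a Zariski closed
condition, so it persists at $x_0$, for some $z$ which need not be unitary. Let
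$N_0$ be the monodromy operator at $x_0$. Summing the squares of the Frobenius
weights at $x_0$ in two ways gives
\[\sum_{j\geq1}j\,\bigl(\rk N^j-\rk N_0^j\bigr)
=\wt(\beta)^2-\sum_{i}d_i\wt(z_i)^2\]
for certain positive integers $d_i$. Each term on the left is nonnegative by
semicontinuity. The right side is at most $0$, because $|c|\leq1\leq|\beta|$.
So all the ranks agree.

\subsubsection*{Remarks on the hypotheses}

As in \cite{Mun}, we assume the endoscopic classification
\cite{Art,Mok,KMSW}; see \cite{AGIKMS} for its status. The properties we use
are stated in Section \ref{secgroups}.

One property of Hecke families is used in \cite{Mun} without appearing in the
definition: the functions which interpolate the traces of Frobenius must lie in
a compact subset of $\cO(\X)$. The proof of \cite[Proposition 7.1]{Mun} obtains
this by asserting that the ring of power bounded functions is compact. That
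assertion fails in positive dimension, as the powers of the coordinate on the
closed unit disc show. The property itself holds for Hida families and
eigenvarieties (see \cite[\S7.1]{Che} and \cite[\S7.2]{BC}). We do not know how
to deduce it from the other axioms, so we record it as condition (C) in
Definition \ref{deffamily}.

We use (C) only to prove Lemma \ref{leminterp}(b), a statement contained in the
conclusion of \cite[Proposition 7.1]{Mun}. Our proof therefore covers every
family for which that step of Mundy's proof is valid. (As printed,
\cite[Theorem 10.1]{Mun} allows the level of $\phi_v$ to be chosen after the
family. For any remaining family it thus holds vacuously, by shrinking that
level until hypothesis (1) of the theorem fails. Its content lies in a local
choice of $\phi_v$, and this is the form we prove.)

\subsubsection*{Notation and conventions}

We fix a prime $p$ and an isomorphism $\iota:\C\to\Qpb$, by which we identify
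these fields. The symbol $|\cdot|$ always means the complex absolute value,
while $\Vert\cdot\Vert$ is an adelic or local norm. Parabolic induction and
Jacquet modules are both unitarily normalized. Frobenius elements are geometric
and correspond to uniformizers. We write $\rec$ for the local Langlands
correspondence for general linear groups. All Weil--Deligne representations are
Frobenius-semisimplified.

\section{Groups and parameters}
\label{secgroups}

Let $F$ be a totally real field. The group $G$ is either the unitary group of
an isotropic Hermitian space for a CM extension $E/F$, or one of the groups
$SO_{2m+1}$, $Sp_{2m}$ (split, $m\geq1$) or $SO_{2m}$ (quasisplit, $m\geq2$).
In the last three cases we put $E=F$. Let $P=MU$ be the stabilizer of an
isotropic line, so that $M=GL_{1/E}\times H$ with $H$ of the same type as $G$.
Let $n$ be the dimension of the standard representation $\std$ of the dual
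group. Put
\[\kappa=\tfrac{n-2}{2}\ \text{ if $G$ is even orthogonal},\qquad
\kappa=\tfrac{n-1}{2}\ \text{ otherwise}.\]
The corresponding number for $H$ is $\kappa-1$. A star denotes the conjugate
dual if $G$ is unitary, and the dual otherwise.

Fix a finite place $v\nmid p$ of $F$ with only one place $w$ of $E$ above it.
We allow $v\mid2$. Let $\varpi$ be a uniformizer of $E_w$, let $\varphi$ be a
corresponding Frobenius element, let $I$ be the inertia group, and let $q$ be
the order of the residue field. For $z\in\C^\times$, put
\[\wt(z)=2\log_q|z|,\]
and let $\mu_z$ be the unramified character with $\mu_z(\varpi)=z$. The
\textit{weights} of a Weil--Deligne representation $W=(r,N)$ of $E_w$ are the
weights of the eigenvalues of $r(\varphi)$, with multiplicity. We call $W$
\textit{tempered} if it is a sum of representations $r'\otimes\mathrm{Sp}(m)$,
where $r'$ has bounded image and $\mathrm{Sp}(m)$ is the special
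representation, with one Jordan block and weights $m-1,m-3,\dotsc,1-m$. If
$\tau$ is an irreducible representation of $I$ with open kernel, then $N[\tau]$
is the restriction of $N$ to the $\tau$-isotypic part of $r|_I$.

We use the following two properties of the endoscopic classification, for $G$
and for the smaller groups of the same type.

\begin{enumerate}[label=(E\arabic*)]
\item Composing the $L$-parameter of an irreducible tempered representation
$\pi$ of $G(F_v)$ with $\std$ gives a tempered Weil--Deligne representation
$W(\pi)$ of $E_w$. Suppose $\pi$ is a summand of the representation induced
from a discrete series $\eta_1\boxtimes\dotsb\boxtimes\eta_s\boxtimes\eta_0$ of
a Levi subgroup $\prod_iGL_{d_i}(E_w)\times G_0(F_v)$. Then
\[W(\pi)=W(\eta_0)\oplus\bigoplus_{i=1}^s
\bigl(\rec(\eta_i)\oplus\rec(\eta_i)^*\bigr).\]
This is the rule by which tempered packets are built from discrete ones; see
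for example \cite[Desideratum B.1]{AG}.

\item A discrete automorphic representation $\pi$ of $G(\A_F)$ is called
\textit{strongly generic} if its global parameter is an isobaric sum
$\widetilde\pi=\boxplus_i\widetilde\pi_i$ of unitary cuspidal representations
$\widetilde\pi_i\cong\widetilde\pi_i^*$ of groups $GL_{n_i}(\A_E)$. In this
case $\std$ carries the infinitesimal characters and the Satake parameters of
$\pi$ to those of $\widetilde\pi$. If $\widetilde\pi_w$ is tempered, then so is
$\pi_v$, and $W(\pi_v)=\rec(\widetilde\pi_w)$.
\end{enumerate}

\section{Jacquet modules and Hecke operators}
\label{seclocal}

In this section we identify groups with their $F_v$-points. Let
$a=(\varpi,1)$, a central element of $M=E_w^\times\times H$. For a smooth
representation $\pi$ of $G$ of finite length, let $J(\pi)$ be its Jacquet
module with respect to $P$, and let $\Exp(\pi)$ be the set of eigenvalues of
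$a$ on $J(\pi)$.

We recall what the geometric lemma \cite[2.12]{BZ} says about these sets. Let
$Q$ be a standard parabolic subgroup with Levi factor $L$, and let $\eta$ be an
irreducible representation of $L$. Then $J(\Ind_Q^G\eta)$ has a filtration
indexed by Weyl representatives $\omega$ for $Q\backslash G/P$. The piece
indexed by $\omega$ is induced to $M$ from the $\omega^{-1}$-conjugate of
$J_\omega(\eta)$, the Jacquet module of $\eta$ down to
$L\cap\omega M\omega^{-1}$. Since $a$ is central in $M$, it follows that
\begin{equation}
\label{eqngeom}
\Exp(\Ind_Q^G\eta)=\bigcup_\omega\,
\{\text{eigenvalues of }\omega a\omega^{-1}\text{ on }J_\omega(\eta)\}.
\end{equation}

The next lemma is the usual argument behind Casselman's canonical lifting
\cite[\S4.1]{Cas}.

\begin{lemma}
\label{lemoperator}
Let $\Pi_v=\Ind_P^G(\chi_w\boxtimes\sigma_v)$, where
$\chi_w\boxtimes\sigma_v$ is irreducible. There is a compact open subgroup
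$K\subset G$ such that the operator
\[\phi_K=\delta_P(a)^{-1/2}\,\frac{\chars(KaK)}{\vol(KaK)}\]
has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $\pi$ of finite length, the nonzero eigenvalues of $\phi_K$ on
$\pi$ belong to $\Exp(\pi)$.
\item Both $\chi_w(\varpi)$ and $\chi_w^*(\varpi)$ are eigenvalues of $\phi_K$
on $\Pi_v^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space defining $G$ is the sum of two isotropic lines and the space defining
$H$. Let $K$ be a principal congruence subgroup for a lattice adapted to this
sum. It has an Iwahori factorization $K=K_UK_MK_{\overline U}$, with
$aK_Ua^{-1}\subset K_U$ and $a^{-1}K_{\overline U}a\subset K_{\overline U}$,
and the groups $a^{-j}K_Ua^j$ exhaust $U$. Write $e_{K'}$ for averaging over a
compact group $K'$. For $u\in\pi^K$ and $j\geq1$, these inclusions give
\[(e_Ka)^ju=e_{K_U}a^ju=a^je_{a^{-j}K_Ua^j}u.\]
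The first equality shows that the projection $\pi^K\to J(\pi)^{K_M}$
intertwines $\phi_K$ with $a$. The second shows that $\phi_K$ is nilpotent on
the kernel of this projection. This proves (a).

Apply \eqref{eqngeom} with $Q=P$. The closed and open double cosets give
$\omega a\omega^{-1}=(\varpi,1)$ and $(\overline\varpi^{-1},1)$, so
$\chi_w(\varpi)$ and $\chi_w^*(\varpi)$ lie in $\Exp(\Pi_v)$. Take $K$ so small
that $K_M$ fixes an eigenvector in $J(\Pi_v)$ for each of them. The projection
$\Pi_v^K\to J(\Pi_v)^{K_M}$ is surjective by Jacquet's lemma \cite[Theorem
3.3.3]{Cas}, and $\Pi_v^K$ is finite dimensional. This proves (b).
\end{proof}

Now consider pairs $\fs=(Q,\eta)$, where $Q$ is a standard parabolic subgroup
and $\eta$ is a discrete series of its Levi factor $L$. Fix a set $\fS$ of
representatives for these pairs up to unitary unramified twists of $\eta$.
Given $\fs\in\fS$, write
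\[L=\prod_{i=1}^sGL_{d_i}(E_w)\times G_0,\qquad
\eta=\eta_1\boxtimes\dotsb\boxtimes\eta_s\boxtimes\eta_0,\]
where a split $SO_2$ is counted as a factor $GL_1$. The unramified characters
of $L$ are the $\psi_z=\prod_i\mu_{z_i}\circ\det_i$ for $z\in(\C^\times)^s$.
For every such $z$, unitary or not, define
\begin{align*}
\Pi_\fs(z)&=\Ind_Q^G(\eta\otimes\psi_z),\\
W_\fs(z)&=W(\eta_0)\oplus\bigoplus_{i=1}^s
\bigl(\rec(\eta_i)\otimes\mu_{z_i}\ \oplus\
\rec(\eta_i)^*\otimes\mu_{z_i}^{-1}\bigr).
\end{align*}
The action of $I$ and the monodromy operator on $W_\fs(z)$ do not depend on
$z$.

\begin{lemma}
\label{lemseries}
\begin{enumerate}[label=(\alph*)]
\item Every irreducible tempered $\pi$ is a summand of some $\Pi_\fs(z)$ with
$\fs\in\fS$ and $z$ unitary, and then $W(\pi)=W_\fs(z)$. The $\pi$ with a
nonzero vector fixed by a given compact open subgroup involve only finitely
many $\fs$. In particular, $\fS$ is countable.
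\item For each $\fs$ there is a finite set $\cE_\fs$ of functions of $z$, each
of the form $c$, $cz_i$ or $cz_i^{-1}$ with $c$ constant and $|c|\leq1$, such
that $\Exp(\Pi_\fs(z))=\{f(z):f\in\cE_\fs\}$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of (a) is \cite[Proposition III.4.1]{Wal} together with
(E1). If $\Pi_\fs(z)^K\neq0$, then $\eta$ has a nonzero vector fixed by
$L\cap gKg^{-1}$, where $g$ is one of finitely many representatives for
$Q\backslash G/K$. By Harish-Chandra's theorem \cite[Th\'eor\`eme
VIII.1.2]{Wal}, only finitely many discrete series of $L$, up to unitary
unramified twist, have a nonzero vector fixed by a given compact open subgroup.
This proves (a).

By \eqref{eqngeom}, the elements of $\Exp(\Pi_\fs(z))$ are the numbers
$c\,\psi_z(\omega a\omega^{-1})$, where $c$ is an eigenvalue of
$\omega a\omega^{-1}$ on $J_\omega(\eta)$. The element $\omega a\omega^{-1}$
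scales one standard isotropic basis vector by $\varpi$, scales the dual vector
by $\overline\varpi^{-1}$, and fixes their orthogonal complement. Hence
$\psi_z(\omega a\omega^{-1})$ is $1$, $z_i$ or $z_i^{-1}$. Setting
$z=(1,\dotsc,1)$ shows that each $c$ belongs to $\Exp(\Ind_Q^G\eta)$, and
$\Ind_Q^G\eta$ is tempered. Casselman's criterion \cite[Proposition
III.2.2]{Wal} says that on the Jacquet module of a tempered representation, a
central element of $M$ which contracts $U$ has eigenvalues of absolute value at
most $1$. Thus $|c|\leq1$.
\end{proof}

\section{Galois representations}
\label{secgalois}

Call an automorphic representation of $G$ or $H$ \textit{regular} if it is
discrete, strongly generic and cohomological and, in the even orthogonal case,
$\std$-regular. The last condition means that no coordinate of its
infinitesimal character vanishes at any archimedean place.

\begin{proposition}
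\label{propgalois}
Let $\pi$ be a regular automorphic representation of $G(\A_F)$. Then $\pi_v$ is
tempered, the Frobenius eigenvalues of $W(\pi_v)=\rec(\widetilde\pi_w)$ are
Weil numbers, and there is a continuous semisimple
$\rho_\pi:G_E\to GL_n(\Qpb)$ with
\[\WD(\rho_\pi|_{G_{E_{w'}}})\cong
\rec(\widetilde\pi_{w'})\otimes\Vert\cdot\Vert^{-\kappa}
\qquad\text{for all finite }w'\nmid p.\]
The same holds for $H$, with $n-2$ and $\kappa-1$ in place of $n$ and $\kappa$.
\end{proposition}

\begin{proof}
At each archimedean place, the infinitesimal character of $\pi$ is a dominant
integral weight plus the half sum of the positive roots. Its image under $\std$
consists of $n$ distinct elements of $\kappa+\Z$; in the even orthogonal case,
distinctness uses $\std$-regularity. So
$\pi_i'=\widetilde\pi_i\otimes\Vert\det\Vert^{(n_i-1)/2-\kappa}$ is cuspidal
and regular algebraic, and it is (conjugate) self dual up to an integral power
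of the norm.

By \cite[Theorem 2.1.1]{BLGGT}, which incorporates \cite{Car}, such a $\pi_i'$
has a continuous semisimple Galois representation whose Weil--Deligne
representation at each $w'\nmid p$ is
$\rec(\pi'_{i,w'}\otimes\Vert\det\Vert^{(1-n_i)/2})$ and is pure. Let
$\rho_\pi$ be the sum of these representations. Since $\widetilde\pi_i$ has
unitary central character, $\rec(\widetilde\pi_{i,w})$ is pure of weight $0$,
and hence tempered. Now apply (E2).
\end{proof}

\section{Hecke families}
\label{secfamilies}

For almost every place $w'$ of $E$ of degree one over $F$, the Satake
isomorphism \cite{Cart,Gro} gives a spherical Hecke operator $T_{w'}$ at the
place below $w'$, with eigenvalue $q_{w'}^\kappa\tr\std(t)$ on the Satake
parameter $t$. Here $q_{w'}$ is the order of the residue field. This operator
is $\Z$-valued: it is the double coset attached to the highest weight of
$\std$, plus the identity if $G$ is symplectic.

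The following is the strongly $\Sigma$-generic case of \cite[Definition
6.1]{Mun}, with condition (C) made explicit as explained in the introduction.

\begin{definition}
\label{deffamily}
Let $K_f\subset G(\A_{F,f})$ be a factorizable compact open subgroup. A
\textit{strongly $\Sigma$-generic Hecke family} $(\T,\X,\Sigma,\Psi)$ of level
$K_f$ consists of:
\begin{itemize}
\item a unital $\Q_p$-subalgebra
$\T\subset C_c^\infty(K_f\backslash G(\A_{F,f})/K_f,\Qpb)$, generated by the
$\Q_p$-valued spherical operators at almost all places and finitely many
further elements;
\item an affinoid $\X$ over $\Q_p$, and a set $\Sigma\subset\X(\Qpb)$ whose
image in $\X$ is Zariski dense;
\item a $\Q_p$-linear map $\Psi:\T\to\cO(\X)$.
\end{itemize}
For each $x\in\Sigma$ there must be a regular automorphic representation
$\pi_x$ of $G(\A_F)$, and a nonzero summand $V_x$ of the semisimplification of
$\pi_{x,f}^{K_f}$ under $\T$, such that $\Psi(\phi)(x)=\tr(\phi|V_x)$ for all
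$\phi\in\T$. We also require:
\begin{enumerate}
\item[(C)] Almost all the $\Psi(T_{w'})$ lie in one compact subset of
$\cO(\X)$.
\end{enumerate}

Let $\chi$ be a Hecke character of $E$, let $\sigma$ be a regular automorphic
representation of $H(\A_F)$, and put
$\Pi=\Ind_{P(\A_F)}^{G(\A_F)}(\chi\boxtimes\sigma)$. A point $x_0\in\X(\Qpb)$
is \textit{strongly $M$-Eisenstein, induced from $(\chi,\sigma)$}, if:
\begin{itemize}
\item each archimedean infinitesimal character of $\Pi$ is an integral weight
plus the half sum of the positive roots;
\item $\Psi(\phi)(x_0)=\tr(\phi|V_{x_0})$ for all $\phi\in\T$, where
$V_{x_0}=V_{x_0}'\oplus V_{x_0}''$ is a finite dimensional complex
representation of $\T$ and $V_{x_0}'$ is a nonzero summand of the
semisimplification of $\Pi_f^{K_f}$.
\end{itemize}
\end{definition}

Fix such a family and such a point, and assume that $\X$ is irreducible. We may
replace $\X$ by its reduced subspace, so that $A=\cO(\X)$ is a domain.

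Put $\rho_x=\rho_{\pi_x}$ for $x\in\Sigma$. The condition on $\Pi$ at infinity
places the archimedean exponents of $\chi$ in $\kappa+\Z$. Thus
$\chi\Vert\cdot\Vert^{-\kappa}$ and $\chi^*\Vert\cdot\Vert^{-\kappa}$ are
algebraic Hecke characters. Let $\rho_{x_0}$ be the direct sum of their
$p$-adic Galois characters and $\rho_\sigma(-1)$. It is semisimple, and its
Weil--Deligne representation at $w$ is $W_0\otimes\Vert\cdot\Vert^{-\kappa}$,
where
\begin{equation}
\label{eqnW0}
W_0=(r_0,N_0)=W(\sigma_v)\oplus\chi_w\oplus\chi_w^*.
\end{equation}
Algebraic Hecke characters take uniformizers to Weil numbers, so all the
Frobenius eigenvalues of $W_0$ are Weil numbers.

Call a function on $\Sigma\sqcup\{x_0\}$ \textit{analytic} if it is given by an
element of $A$.

\begin{lemma}
\label{leminterp}
\begin{enumerate}[label=(\alph*)]
\item The dimension $D$ of $V_x$ is constant on $\Sigma\sqcup\{x_0\}$. For
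$\phi\in\T$, the coefficients of the characteristic polynomial of $\phi$ on
$V_x$ are analytic.
\item For each $g\in G_E$, the function $x\mapsto\tr\rho_x(g)$ is analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bernstein's uniform admissibility theorem \cite{Ber}, the dimension of
$\pi_{x,f}^{K_f}$ is bounded in terms of $K_f$. So $\Psi(1)$ takes finitely
many values on $\Sigma$, all of them integers, and it is therefore constant.
The rest of (a) follows from Newton's identities applied to the functions
$\Psi(\phi^j)$.

Put $\xi_{w'}=\Psi(T_{w'})/D$. For $x\in\Sigma$, the operator $T_{w'}$ acts on
$V_x$ by the scalar $\tr\rho_x(\Frob_{w'})$, so its characteristic polynomial
is $(X-\xi_{w'}(x))^D$. By (a) and density, the characteristic polynomial has
this form at $x_0$ too. Since $T_{w'}$ acts on $V_{x_0}'\neq0$ by
$\tr\rho_{x_0}(\Frob_{w'})$, we obtain
\[\xi_{w'}(x)=\tr\rho_x(\Frob_{w'})\qquad\text{for all }
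x\in\Sigma\sqcup\{x_0\}.\]
The places $w'$ in question have density one. By Chebotarev's theorem, any
$g\in G_E$ is the limit of a sequence of Frobenius elements at such places. By
(C), a subsequence of the corresponding $\xi_{w'}$ converges in $A$. Its limit
takes the value $\tr\rho_x(g)$ at every $x\in\Sigma\sqcup\{x_0\}$.
\end{proof}

We will want to pass relations with coefficients in $\Qpb$ from a dense set to
$x_0$. As $\X$ is only assumed irreducible over $\Q_p$, a Galois conjugation
may intervene.

\begin{lemma}
\label{lemspecialize}
Let $\Sigma'\subset\Sigma$ be Zariski dense in $\X$. There is a
$\gamma\in\Gal(\Qpb/\Q_p)$ such that every polynomial relation over $\Qpb$
among elements of $A$ which holds on $\Sigma'$ also holds at $\gamma\circ x_0$.
If $\Sigma$ and $x_0$ lie on one geometric irreducible component of $\X$, we
may take $\gamma=1$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal of elements of
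$\overline A=A\otimes_{\Q_p}\Qpb$ which vanish on $\Sigma'$. By density,
$\mathfrak a\cap A=0$, so $\overline A/\mathfrak a$ is an integral extension of
$A$. Hence $x_0$ extends to a ring homomorphism
$\overline A/\mathfrak a\to\Qpb$. Let $\gamma^{-1}$ be its restriction to the
scalars. Then the $\Qpb$-linear extension of $\gamma\circ x_0$ kills
$\mathfrak a$, as required.

In the last case, let $\mathfrak p\subset\mathfrak a$ be the prime of the given
component. The domain $\overline A/\mathfrak p$ is integral over $A$, so each
of its nonzero ideals meets $A$ nontrivially. Thus $\mathfrak a=\mathfrak p$,
and $x_0$ kills $\mathfrak a$.
\end{proof}

\section{Ranks and weights}
\label{secweights}

We need two facts about the ranks of the powers of a monodromy operator. They
can only drop under specialization, and they determine the sum of the squared
weights of a tempered representation.

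\begin{lemma}
\label{lemranks}
Let $\mathcal R$ be a nonempty set of continuous representations
$G_E\to GL_n(\Qpb)$ whose Weil--Deligne representations at $w$ all have the
same pair $(r|_I,N)$ up to isomorphism. Let $\rho':G_E\to GL_n(\Qpb)$ be
continuous and semisimple, with Weil--Deligne representation $(r',N')$ at $w$.
Suppose that every polynomial relation among the traces $\tr\rho(g)$,
$g\in G_E$, which holds for all $\rho\in\mathcal R$ also holds for $\rho'$.
Then $r'|_I\cong r|_I$, and
\[\rk N'[\tau]^j\leq\rk N[\tau]^j\qquad\text{for all $\tau$ and all }j\geq1.\]
\end{lemma}

\begin{proof}
For $\rho\in\mathcal R$ and $g\in I$ we have $\rho(g)=r(g)\exp(t_p(g)N)$, where
$t_p:I\to\Z_p$ is the tame character, and likewise for $\rho'$. This is the
Jordan decomposition of $\rho(g)$. So $\tr\rho(g)=\tr r(g)$ is constant on
$\mathcal R$. It follows that $\tr r'(g)=\tr r(g)$, and hence that
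$r'|_I\cong r|_I$.

The semisimple part of an invertible matrix and the logarithm of its unipotent
part are polynomials in that matrix. Applying this to $\rho\oplus\rho'$, we see
that the image of the group algebra $\C[I]$ contains $N\oplus N'$ and every
$r(g)\oplus r'(g)$. So there is a $b\in\C[I]$ which acts on both $\rho$ and
$\rho'$ as the $\tau$-isotypic projector times the $j$th power of the
monodromy. The same $b$ serves for all $\rho\in\mathcal R$, because their
restrictions to $I$ are isomorphic.

Let $m=\rk\rho'(b)$. The algebra $\rho'(\C[G_E])$ is semisimple, so the right
ideal generated by $\rho'(b)$ is generated by an idempotent. Thus there is a
$b'\in\C[G_E]$ such that $\rho'(bb')$ is an idempotent of rank $m$. Now
$\tr\bigwedge^m(\rho(bb'))$ is a polynomial in the traces of $\rho$, and its
value at $\rho'$ is $1$. It is therefore nonzero for some $\rho\in\mathcal R$.
For that $\rho$ we have $\rk\rho(b)\geq m$.
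\end{proof}

For a Weil--Deligne representation $W$, let $S(W)$ be the sum of the squares of
its weights. For a nilpotent operator $N$, put
\[\nu(N)=\sum_{j\geq1}j\rk N^j.\]
Both quantities are additive in direct sums.

\begin{lemma}
\label{lemsquares}
If $W=(r,N)$ is tempered of dimension $d$, and $z\in\C^\times$, then
\[S(W\otimes\mu_z)=2\nu(N)+d\wt(z)^2.\]
\end{lemma}

\begin{proof}
A Jordan block of size $m$ contributes
\[\sum_{l=0}^{m-1}\bigl(m-1-2l+\wt(z)\bigr)^2=\frac{m^3-m}{3}+m\wt(z)^2\]
to the left side. It contributes $\sum_{j=1}^mj(m-j)=(m^3-m)/6$ to $\nu(N)$.
\end{proof}

The number $\nu(N)$ is the classical Dynkin index of an
$\mathfrak{sl}_2$-triple through $N$. Our use of it resembles the comparison of
lengths of exponents in the Langlands classification \cite[Chapter XI,
\S2]{BW}.

\section{Controlling monodromy}

Recall that $v\nmid p$ is any finite place of $F$ with a single place $w$ of
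$E$ above it.

\begin{theorem}
\label{thmmain}
Let $(\T,\X,\Sigma,\Psi)$ be a strongly $\Sigma$-generic Hecke family for $G$
of level $K_f=K_{f,v}K_f^v$, with $\X$ Zariski irreducible. Let $x_0$ be a
strongly $M$-Eisenstein point induced from $(\chi,\sigma)$. Write
$(r_x,N_x)=W(\pi_{x,v})$ for $x\in\Sigma$, and let $(r_0,N_0)$ be as in
\eqref{eqnW0}. Then there are
\begin{itemize}
\item a compact open subgroup $K_v'\subset G(F_v)$,
\item an operator $\phi_v\in C_c^\infty(K_v'\backslash G(F_v)/K_v',\Qpb)$,
\item an eigenvector
$u_v\in\Ind_{P(F_v)}^{G(F_v)}(\chi_w\boxtimes\sigma_v)^{K_v'}$ for $\phi_v$,
with eigenvalue $\lambda$,
\end{itemize}
all depending only on $G_{/F_v}$, $\chi_w$, $\sigma_v$ and $\iota$, with the
following property. Assume that
\begin{enumerate}[label=(\arabic*)]
\item $K_{f,v}\subset K_v'$;
\item $\phi=\phi_v\otimes1_{K_f^v}$ belongs to $\T$, where $1_{K_f^v}$ is the
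unit of the Hecke algebra away from $v$;
\item $\lambda$ is an eigenvalue of $\phi$ on $V_{x_0}'$, or merely on
$V_{x_0}$.
\end{enumerate}
Then for all $x\in\Sigma$ outside a proper Zariski closed subset of $\X$, we
have $r_x|_I\cong r_0|_I$, and $N_x[\tau]$ is conjugate to $N_0[\tau]$ for
every irreducible representation $\tau$ of $I$ with open kernel.
\end{theorem}

\begin{proof}
The scalar $\theta$ and the automorphism $\gamma$ below serve only to handle
fields of definition. If $\X$ is geometrically irreducible, one may take
$\theta=1$ and $\gamma=1$, and omit Step 4.

\medskip
\textit{Step 1}. We define the operator. Let $K_v'$ be the group $K$ of Lemma
\ref{lemoperator}. The numbers $\chi_w(\varpi)$ and $\chi_w^*(\varpi)$ have
opposite weights; let $\beta$ be one of them with $\wt(\beta)\geq0$. Put
\[\phi_v=\theta\phi_K,\qquad\lambda=\theta\beta,\]
and let $u_v$ be an eigenvector given by Lemma \ref{lemoperator}(b).

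The scalar $\theta\neq0$ is chosen as follows. Since $\fS$ is countable, there
is a countable algebraically closed field $k\subset\C$ which contains, for
every $\fs\in\fS$, the constants $c$ of $\cE_\fs$ and the Frobenius eigenvalues
of $W_\fs(1,\dotsc,1)$. Choose $t\in\Q_p$ with $t\notin k$, let $\zeta$ be a
root of unity of order $\#r_0(I)$, and set $\theta=t+\zeta$.

\medskip
\textit{Step 2}. We reduce to a single $\fs$. For $x\in\Sigma$, the
representation $\pi_{x,v}$ is tempered and has a nonzero $K_{f,v}$-fixed
vector. Let $\Sigma_\fs$ be the set of $x$ for which it is a summand of
$\Pi_\fs(z)$ for some unitary $z$. By Lemma \ref{lemseries}(a), finitely many
of the sets $\Sigma_\fs$ cover $\Sigma$. As $\X$ is irreducible, those which
are not dense lie together in a proper Zariski closed subset, which we discard.

So fix $\fs$ with $\Sigma_\fs$ dense. The pairs $(r_x|_I,N_x)$ for
$x\in\Sigma_\fs$ are all isomorphic to the pair $(r|_I,N)$ underlying every
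$W_\fs(z)$. It remains to compare this one pair with $(r_0|_I,N_0)$. Let
$\gamma$ be given by Lemma \ref{lemspecialize} for $\Sigma'=\Sigma_\fs$.

\medskip
\textit{Step 3}. We find a value of $z$ belonging to $x_0$. Let $C_x$ and $R_x$
be the characteristic polynomials of $\rho_x(\varphi)$ and of $\phi$ on $V_x$,
respectively. Let $x\in\Sigma_\fs$. By Proposition \ref{propgalois} and Lemmas
\ref{lemoperator}(a) and \ref{lemseries}, there are $z\in(\C^\times)^s$ and
$f_1,\dotsc,f_D\in\cE_\fs\cup\{0\}$ such that
\begin{equation}
\label{eqnshape}
(C_x,R_x)=\Bigl(\det\bigl(X-q^\kappa\varphi\,\big|\,W_\fs(z)\bigr),\
\prod_{l=1}^D\bigl(X-\theta f_l(z)\bigr)\Bigr).
\end{equation}

For each of the finitely many choices of $f_1,\dotsc,f_D$, the coefficients of
the right side define a morphism of varieties $(\C^\times)^s\to\C^{n+D}$. This
morphism is finite. Indeed, each $z_i$ and each $z_i^{-1}$ is, up to a nonzero
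constant, a root of the first polynomial, which is monic. Its image is
therefore closed. So the pairs of the shape \eqref{eqnshape} form a Zariski
closed subset of $\C^{n+D}$.

By Lemma \ref{leminterp}, the coefficients of $C_x$ and $R_x$ are analytic.
Hence $(\gamma C_{x_0},\gamma R_{x_0})$ also has the shape \eqref{eqnshape},
for some $z\in(\C^\times)^s$ which we now fix. Since
$\gamma(q^\kappa)=\pm q^\kappa$, the Frobenius eigenvalues of $W_\fs(z)$ are,
up to sign, the $\gamma$-conjugates of those of $W_0$. The latter are Weil
numbers, so conjugation preserves their weights, and
\begin{equation}
\label{eqnsameS}
S(W_\fs(z))=S(W_0).
\end{equation}
By hypothesis (3), the nonzero number $\theta\beta$ is a root of $R_{x_0}$.
Thus
\begin{equation}
\label{eqnbeta}
\gamma(\theta\beta)=\theta f(z)\qquad\text{for some }f\in\cE_\fs.
\end{equation}

\medskip
\textit{Step 4}. We show that $\gamma$ does no harm. The Frobenius eigenvalues
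of $W_\fs(z)$ are algebraic numbers, so each $z_i$ lies in $k$, and so does
$f(z)$. As $\beta$ is algebraic, \eqref{eqnbeta} gives
$t+\gamma(\zeta)=\alpha(t+\zeta)$ for some $\alpha\in k$. Because $t\notin k$,
this forces $\alpha=1$. Hence $\gamma$ fixes $\zeta$ and $\theta$.

The character of each irreducible constituent $\tau$ of $r_0|_I$ takes values
in $\Q(\zeta)$, so $\gamma\tau\cong\tau$. Consequently, replacing $\rho_{x_0}$
by $\gamma\rho_{x_0}$ changes neither the isomorphism class of $r_0|_I$ nor the
ranks of the operators $N_0[\tau]^j$.

\medskip
\textit{Step 5}. We compare ranks. By Lemma \ref{leminterp}(b) and the choice
of $\gamma$, Lemma \ref{lemranks} applies to
$\mathcal R=\{\rho_x:x\in\Sigma_\fs\}$ and $\rho'=\gamma\rho_{x_0}$. It gives
$r_0|_I\cong r|_I$ and
\begin{equation}
\label{eqnranks}
\rk N_0[\tau]^j\leq\rk N[\tau]^j\qquad\text{for all $\tau$ and all }j\geq1.
\end{equation}

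Next we evaluate both sides of \eqref{eqnsameS} by applying Lemma
\ref{lemsquares} to each summand. The representations $W(\eta_0)$,
$\rec(\eta_i)$, $\rec(\eta_i)^*$ and $W(\sigma_v)$ are tempered, and the
characters $\chi_w$ and $\chi_w^*$ have weights $\pm\wt(\beta)$. After dividing
by $2$, we find
\[\nu(N)+\sum_{i=1}^sd_i\wt(z_i)^2=\nu(N_0)+\wt(\beta)^2.\]

Since $\gamma$ fixes $\theta$ and $\beta$ is a Weil number, \eqref{eqnbeta}
gives $\wt(f(z))=\wt(\beta)\geq0$. But $f(z)$ is $c$ or $cz_i^{\pm1}$ with
$\wt(c)\leq0$. So either $\wt(\beta)=0$, or $0\leq\wt(\beta)\leq|\wt(z_i)|$ for
some $i$. In both cases $\wt(\beta)^2\leq\sum_id_i\wt(z_i)^2$. Therefore
\[\sum_\tau\sum_{j\geq1}j\,\bigl(\rk N[\tau]^j-\rk N_0[\tau]^j\bigr)
=\nu(N)-\nu(N_0)\leq0.\]
By \eqref{eqnranks} every term of this sum is nonnegative, so every term
vanishes. A nilpotent operator on a space of given dimension is determined up
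to conjugacy by the ranks of its powers. Hence $N[\tau]$ is conjugate to
$N_0[\tau]$ for every $\tau$.
\end{proof}

\begin{remark}
The proof uses nothing about $\phi_K$ beyond the properties in Lemma
\ref{lemoperator}, so it also applies to the operator $\phi_\varrho$ which
\cite[Definition 4.2]{Mun} attaches to a cover $\varrho$ when $v\nmid2$.
Indeed, $\phi_\varrho$ kills the complement of the $\varrho$-isotypic part of
any representation. By \cite[Theorem 7.9 and Corollary 7.12]{BK}, that part
injects into the unnormalized Jacquet module, where $\phi_\varrho$ becomes $a$.
So $\delta_P(a)^{-1/2}\phi_\varrho$ has property (a), which is all that Steps
2--5 require. When $\Sigma$ and $x_0$ lie on one geometric component, any
$\theta\neq0$ is allowed, and $\theta=\delta_P(a)^{1/2}$ gives exactly the
operator and eigenvalue of \cite{Mun}.
\end{remark}

\end{document}
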